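# Uniqueness without separation for two-phase flows with unmatched densities and a soluble surfactant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Abels–Garcke–Grün model with a soluble surfactant, variable mobilities and singular potentials. In two dimensions we prove that finite-energy weak solutions are unique. In three dimensions we prove that strong solutions are unique on their whole interval of existence, even within the class of all weak solutions. Neither result uses separation from the pure phases or a growth condition on the potentials.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded $C^3$ domain. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, $\|\cdot\|_q$ for the $L^q$ norm, and $\overline f$ for the mean. Put $V=H^1$, $V_\sigma=H^1_{0,\sigma}$ and $H^2_N=\{f\in H^2:\partial_nf=0\}$. Let $P$ be the Leray projection, $A$ the Stokes operator and $\mathcal N$ the inverse of the Neumann operator $-\Delta$.

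With $\varphi=(\phi,\psi)$ and $\mu=(\mu_\phi,\mu_\psi)$, the system of Grasselli, Ouyang and Wu [GOW] is
$$
\begin{aligned}
&\partial_t(\rho u)+\operatorname{div}\big(u\otimes(\rho u+J)\big)-\operatorname{div}(\nu Du)+\nabla\pi=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \operatorname{div}u=0,\\
&\partial_t\varphi+u\cdot\nabla\varphi+S=\operatorname{div}(m\nabla\mu),\\
&\mu=-\boldsymbol\beta\Delta\varphi+\eta+\ell(\varphi),\qquad \eta\in\partial F(\varphi),
\end{aligned}\tag{1}
$$
with $u=0$ and $\partial_n\varphi=\partial_n\mu=0$ on $\partial\Omega$. Here $Du$ is the symmetric gradient, and
$$
\begin{gathered}
\rho=\rho_\circ+\gamma\phi,\quad \nu=\nu(\phi),\quad m=\operatorname{diag}(m_\phi(\phi),m_\psi(\psi)),\quad J=-\gamma m_\phi(\phi)\nabla\mu_\phi,\quad \boldsymbol\beta=\operatorname{diag}(1,\beta),\\
S=(\sigma_1(\overline\phi-\phi_*),0),\quad F(\varphi)=F_\phi(\phi)+F_\psi(\psi),\quad \ell(\varphi)=G'(\varphi)+(\sigma_2\mathcal N(\phi-\overline\phi),0).
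\end{gathered}
$$

**Assumptions.**

- $\rho_\circ>|\gamma|$, $\beta>0$, $\sigma_1\ge0$, $\sigma_2\in\mathbb R$, $|\phi_*|<1$, and $G\in C^2(\mathbb R^2)$.
- $\nu\in C^1([-1,1])$, $m_\phi\in C^2([-1,1])$ and $m_\psi\in C^2([0,1])$ are strictly positive.
- $F_\phi$ and $F_\psi$ are convex and continuous on $[-1,1]$ and $[0,1]$ respectively, $C^1$ in the interior, and $+\infty$ outside.

These are weaker than hypotheses (H0)–(H2) of [GOW]. They also allow the double obstacle potential. The free energy is
$$
E(\varphi)=\int_\Omega\Big(\tfrac12|\nabla\phi|^2+\tfrac\beta2|\nabla\psi|^2+F(\varphi)+G(\varphi)+\tfrac{\sigma_2}2|\nabla\mathcal N(\phi-\overline\phi)|^2\Big).
$$
Put $\mathcal D=(m\nabla\mu,\nabla\mu)$ and $\kappa=\gamma\sigma_1(\overline\phi-\phi_*)$.

**Data.** Initial data always satisfy $u_0\in L^2_\sigma$, $\varphi_0\in V$, $E(\varphi_0)<\infty$ and $\overline{\varphi_0}\in(-1,1)\times(0,1)$. We call $\varphi_0$ *regular* if $\varphi_0\in H^2_N$ and $\mu_0=-\boldsymbol\beta\Delta\varphi_0+\eta_0+\ell(\varphi_0)\in V$ for some $\eta_0\in\partial F(\varphi_0)$. The data are *regular* if, in addition, $u_0\in V_\sigma$. These are the data of [GOW].

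**Weak solutions.** A weak solution has
$$
u\in BC_w([0,\infty);L^2_\sigma)\cap L^2_{\rm uloc}(V_\sigma),\quad \varphi\in BC_w([0,\infty);V)\cap L^2_{\rm uloc}(H^2_N),\quad \mu\in L^2_{\rm uloc}(V).
$$
It satisfies the first two lines of (1) weakly and the third almost everywhere. With $\mathcal E=\frac12\int\rho|u|^2+E(\varphi)$, it also satisfies
$$
\mathcal E(t)+\int_s^t\Big((\nu Du,Du)+\mathcal D+(S,\mu)-\tfrac\kappa2\|u\|^2\Big)\le\mathcal E(s)\qquad\text{for all }t\ge s,\tag{2}
$$
for $s=0$ and for almost every $s>0$. Under (H0)–(H2) of [GOW], such solutions exist by [OGW, Theorem 2.1]. We use that theorem only for existence.

**Strong solutions.** For a compact interval $I$, let $\mathcal S(I)=C(I;V_\sigma)\cap L^2(I;H^2)\cap H^1(I;L^2_\sigma)$. A solution of (1) is *strong on $I$* if
$$
u\in\mathcal S(I),\qquad \varphi\in L^\infty(I;W^{2,6})\cap H^1(I;V),\qquad \mu\in L^\infty(I;V)\cap L^2(I;H^3).
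$$
The strong solutions of [GOW] belong to this class.

### Previous results

For regular data, [GOW, Theorems 2.1 and 2.2] constructs strong solutions, locally in time if $d=3$ and globally if $d=2$. Its uniqueness statements are conditional.

- For $d=3$, it assumes $\partial\Omega\in C^4$, $F_\phi,F_\psi\in C^4$, and data strictly separated from the pure phases. It obtains uniqueness among strong solutions on a possibly shorter interval.
- For $d=2$, it assumes $F_\phi,F_\psi\in C^3$ and a logarithmic growth condition (H2\*) that forces separation. It obtains weak–strong uniqueness for regular data.

Without surfactant, the corresponding results for constant mobility are due to Giorgini [G1, G2] and Abels, Garcke and Giorgini [AGG]. Their uniqueness proofs also rely on separation. Garcke, Lv and Wu [GLW] construct unique global strong solutions near energy minimizers with variable mobility.

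Uniqueness of weak solutions in two dimensions is known for matched densities (Giorgini, Miranville and Temam [GMT]). It is also known for the Cahn–Hilliard equation alone with variable mobility (Conti, Galimberti, Gatti and Giorgini [CGGG]). To my knowledge it was not known for $\gamma\neq0$, even with constant mobility, the logarithmic potential and no surfactant.

### New results

**Theorem 1.** *Let $d=2$. For any initial data there is at most one weak solution. It is strong on every compact subinterval of $(0,\infty)$. If the data are regular, it is strong on every compact subinterval of $[0,\infty)$.*

**Theorem 2.** *Let $d\in\{2,3\}$.*

*(a) Two strong solutions on $[0,T]$ with the same data coincide on $[0,T]$.*

*(b) Every weak solution with regular data is strong on some interval $[0,T_0]$ with $T_0>0$.*

*(c) If a strong solution exists on $[0,T]$, then every weak solution with the same data coincides with it on $[0,T]$.*

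Thus (H0)–(H2) alone give exactly one weak solution for every finite-energy datum in two dimensions. All the additional hypotheses in the uniqueness statements of [GOW] can be dropped. Deleting $\psi$ from the proofs gives the same theorems for the original Abels–Garcke–Grün model.

### Method

Convexity of $F$ gives a Lipschitz estimate for the difference of two phase fields, but not for the difference of the fluxes $J$. We write the flux difference as a time derivative plus controlled terms, and move that derivative onto the solution of a dual problem (Section 4).

For finite-energy data the resulting terms are scale-critical at $t=0$. We gain a power of $t$ from a Jacobian cancellation and a Hölder estimate for the flux difference (Section 5).

Several tools are borrowed. The mobility-weighted $H^{-1}$ norm comes from [BB, CGGG], and the Stokes pressure estimate from [GMT]. Extracting time regularity from the subgradient inequality is in the spirit of Savaré [S]. Testing with a material derivative goes back to Hoff [H].

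## 2. Preliminaries

Constants may depend on the coefficients and on the norms defining the relevant solution class. Put
$$
M=1+\|\nabla\mu\|,\qquad \mathcal J=\rho u+J .
$$
We have $S(t)=e^{-\sigma_1t}S(0)$, and $\overline\varphi$ stays in a compact subset of $(-1,1)\times(0,1)$. Moreover $\partial_t\rho+\operatorname{div}\mathcal J=-\kappa$. Hence strong solutions satisfy
$$
P\big(\rho\partial_tu+\mathcal J\cdot\nabla u-\kappa u-\operatorname{div}(\nu Du)-\mu_\phi\nabla\phi-\mu_\psi\nabla\psi\big)=0,\tag{3}
$$
and they satisfy (2) with equality.

**Bounds at a fixed time.** For almost every $t$,
$$
\|\mu\|_V+\|\varphi\|_{W^{2,6}}+\|\varphi\|_{H^2}^2+\|\partial_t\varphi\|_{V^*}\le CM.\tag{4}
$$
We recall the standard argument. For a small fixed $\delta>0$, the subgradient inequality with comparison point $\overline\phi+\delta\operatorname{sgn}\eta_\phi$ gives $\delta|\eta_\phi|\le\eta_\phi(\phi-\overline\phi)+C$. The same holds for $\psi$. Testing the equation for $\mu$ with $\varphi-\overline\varphi$ therefore bounds $\|\eta\|_1$ and $|\overline\mu|$ by $CM$.

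Next, $\varphi$ is the limit in $V$ of the solutions of the Neumann problems
$$
\varphi^\lambda-\boldsymbol\beta\Delta\varphi^\lambda+F_\lambda'(\varphi^\lambda)=\mu-\ell(\varphi)+\varphi,
$$
where $F'_\lambda$ is the Yosida approximation. Test componentwise with $F_\lambda'(\varphi^\lambda)^5$ and with $-\Delta\varphi^\lambda$, and let $\lambda\to0$. This gives $\|\eta\|_6\le CM$ and $\|\Delta\varphi\|^2\le CM\|\nabla\varphi\|$. Elliptic regularity and the equation for $\partial_t\varphi$ complete (4).

**Convexity.** Since $\ell$ is Lipschitz in $L^2$ and $\|f\|^2\le\|f\|_V\|f\|_{V^*}$, a regular $\varphi$ with chemical potential $\mu$ satisfies
$$
E(\varphi')-E(\varphi)-(\mu,\varphi'-\varphi)\ge c_0\|\varphi'-\varphi\|_V^2-C\|\varphi'-\varphi\|_{V^*}^2\tag{5}
$$
for every $\varphi'\in V$.

Likewise, $E+C\|\cdot\|_{V^*}^2$ is convex and lower semicontinuous on $V^*$. By the chain rule for convex functionals [Br, Lemme 3.3], $E(\varphi(t))$ is absolutely continuous on bounded intervals, with derivative $\langle\partial_t\varphi,\mu\rangle$. Thus (2) is equivalent to
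$$
\tfrac12\int_\Omega\rho|u|^2\Big|_s^t+\int_s^t(\nu Du,Du)\le\int_s^t\Big((u\cdot\nabla\varphi,\mu)+\tfrac\kappa2\|u\|^2\Big).\tag{6}
$$
Together with weak continuity of $\sqrt\rho\,u$, this shows that $u(t)\to u_0$ strongly in $L^2$ as $t\to0$.

**Capillary force.** By truncation, $\eta_\phi\nabla\phi+\eta_\psi\nabla\psi=\nabla F(\varphi)$. Hence, for $w\in V_\sigma$,
$$
(w\cdot\nabla\varphi,\mu)=\mathcal K(\varphi;w):=(\nabla\phi\otimes\nabla\phi+\beta\nabla\psi\otimes\nabla\psi,\nabla w)+\sigma_2(\mathcal N(\phi-\overline\phi)\nabla\phi,w).
$$
This expression does not involve $F$, and
$$
|\mathcal K(\varphi;w)-\mathcal K(\varphi';w)|\le C(1+\|\nabla\varphi\|_\infty+\|\nabla\varphi'\|_\infty)\|\varphi-\varphi'\|_V\|\nabla w\|.\tag{7}
$$

**Elliptic estimates.** Let $a$ be a $C^2$ function of $\phi$ or of $\psi$. From $\|\nabla\varphi\|_4^2\le C\|\varphi\|_\infty\|\varphi\|_{H^2}$ and (4), we get $\|\nabla a\|_4^2+\|\nabla^2a\|\le CM^{1/2}$. With $\vartheta=1/(2d-2)$,
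$$
\|W\|_\infty\le C\|W\|^{\vartheta}\|W\|_{H^2}^{1-\vartheta},\qquad \|\nabla W\|_4\le C\|W\|^{\vartheta/2}\|W\|_{H^2}^{1-\vartheta/2}.
$$
Young's inequality gives
$$
\|\nabla a\|_4\|\nabla W\|_4+\|\nabla^2a\|\|W\|_\infty\le\varepsilon\|W\|_{H^2}+C_\varepsilon M^{d-1}\|W\|.\tag{8}
$$
Suppose $-\operatorname{div}(a\nabla g)=f\in V$ and $\partial_ng=0$, with $a\ge c>0$. Apply $H^3$ regularity for the Neumann Laplacian to $-a\Delta g=f+\nabla a\cdot\nabla g$ and use (8). This gives the first of the following estimates; the second follows directly from (8):
$$
\|\nabla g\|_{H^2}\le C(\|f\|_V+M^{d-1}\|\nabla g\|),\qquad \|aW\|_{H^2}\le C(\|W\|_{H^2}+M^{d-1}\|W\|).\tag{9}
$$

For $w\in D(A)$, write $Aw=-\Delta w+\nabla q$ with $\overline q=0$. As in [GMT],
$$
\|q\|_V\le C\|Aw\|,\qquad \|q\|\le C\|\nabla w\|^{1/2}\|Aw\|^{1/2}.
$$
The second bound follows from $\|q\|^2=(\Delta w,\nabla\mathcal Nq)$, integration by parts and the trace inequality. Interpolating as above,
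$$
\|\nabla\nu\|_4(\|q\|_4+\|\nabla w\|_4)\le\varepsilon\|Aw\|+C_\varepsilon M^{d-1}\|\nabla w\|.
$$
We also have $(-\operatorname{div}(\nu Dw),Aw)=\frac12(\nu Aw,Aw)+(\frac12q\nabla\nu-Dw\nabla\nu,Aw)$. Therefore
$$
\begin{aligned}
c\|Aw\|^2&\le(-\operatorname{div}(\nu Dw),Aw)+CM^{2d-2}\|\nabla w\|^2,\\
\|\operatorname{div}(\nu Dw)\|&\le C(\|Aw\|+M^{d-1}\|\nabla w\|).
\end{aligned}\tag{10}
$$

## 3. Regularity of an arbitrary weak solution

For $d=2$ and the potentials of [GOW], the next estimate is essentially [GOW, Proposition 4.1], which builds on [AGG, CGGG]. Our proof works directly on the given weak solution. It therefore applies also for $d=3$, where we have no uniqueness theorem for weak solutions with which to identify the limit of an approximation.

**Proposition 3.** *Let a weak solution have $\varphi(t_0)$ regular, with chemical potential $\mu_0$. Then, for some $t_1>t_0$,*
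$$
\operatorname*{ess\,sup}_{(t_0,t_1)}M^2+\int_{t_0}^{t_1}\big(\|\partial_t\varphi\|_V^2+\|\nabla\mu\|_{H^2}^2\big)<\infty.
$$
*If $d=2$, one can take $t_1=t_0+1$, and this quantity is at most $C(1+\|\mu_0\|_V^2)$ with $C$ independent of $t_0$.*

*Proof.* **Step 1: averages.** For $0<h<1$ and a function $f$ of $s\ge t$, set
$$
[f]=\frac1h\int_t^\infty e^{-(s-t)/h}f(s)\,ds,\qquad \delta f=f(s)-f(t).
$$
If $f$ does not depend on $t$, then $\frac d{dt}[f]=[\delta f]/h$. If $f$ is absolutely continuous in $s$, then $[\partial_sf]=[\delta f]/h$.

By (4), we can choose $C_1$ so that $H=\mathcal D+2(S,\mu)+C_1$ is at least $1$ and comparable to $M^2$. Define
$$
y=[H],\qquad Q^2=h^{-2}[\|\delta\varphi\|_V^2],\qquad k=1+[\|\nabla u\|^2].
$$
The identity $[\|\delta\varphi\|_{V^*}^2]=h[\partial_s\|\delta\varphi\|^2_{V^*}]$, Cauchy–Schwarz and (4) give
$$
[\|\delta\varphi\|_{V^*}^2]\le Ch^2y.\tag{11}
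$$

Fix $t$ outside a null set. Let $g$ be the mean-zero solution of
$$
(m(t)\nabla g,\nabla\zeta)=[(m\nabla\mu,\nabla\zeta)]\qquad\text{for all }\zeta\in V.
$$
Then $\operatorname{div}(m(t)\nabla g)=[\delta\varphi]/h+[u\cdot\nabla\varphi+S]$. By (4), $\|u\cdot\nabla\varphi\|_V\le C\|\nabla u\|M$. With $\widehat Q=Q+(ky)^{1/2}$, estimate (9) yields
$$
\|\nabla g\|\le Cy^{1/2},\qquad \|\nabla g\|_{H^2}\le C\big(\widehat Q+M(t)^{d-1}y^{1/2}\big).\tag{12}
$$

**Step 2: an identity.** Let $B(s)=E(\varphi(s))-E(\varphi(t))-(\mu(t),\delta\varphi)$. The chain rule gives
$$
h^{-1}[B]=[\partial_sB]=-[(m\nabla\mu,\nabla\delta\mu)]-[X]-[(S,\delta\mu)],
$$
where $X=(u(s)\cdot\nabla\varphi(s),\delta\mu)$. Put
$$
R=\big[\|m(s)^{1/2}\nabla(\mu(s)-g)\|^2\big]+\|m(t)^{1/2}\nabla(\mu(t)-g)\|^2 .
$$
Expand the squares, using the equation for $g$ with $\zeta=g$ and $\zeta=\mu(t)$. The result is
$$
2[(m\nabla\mu,\nabla\delta\mu)]=R+[\delta\mathcal D]-([\delta m]\nabla g,\nabla g).
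$$
Consequently,
$$
y'+\frac{2[B]}{h^2}+\frac Rh=\frac1h([\delta m]\nabla g,\nabla g)-\frac2h[X]+\frac2h([\delta S],\mu(t)).\tag{13}
$$
By (5) and (11), $2[B]/h^2\ge2c_0Q^2-Cy$. The last term of (13) is at most $CM(t)$.

**Step 3: the mobility term.** By (11), $[\|\delta\varphi\|]/h\le CQ^{1/2}y^{1/4}$. Also $\|\nabla g\|_4^2\le C\|\nabla g\|^{2-d/4}\|\nabla g\|_{H^2}^{d/4}$. By (12), the first term on the right of (13) is at most
$$
\begin{cases}C\big(\widehat Qy+Q^{1/2}M^{1/2}y^{5/4}\big),&d=2,\\[2pt] C\big(\widehat Q^{5/4}y^{7/8}+Q^{1/2}M^{3/2}y^{5/4}\big),&d=3.\end{cases}
$$
In both cases, Young's inequality bounds this by $\varepsilon Q^2+C_\varepsilon(k+M^2+y)y^{d-1}$.

**Step 4: the convective term.** Put $\varrho(s)=\|\nabla(\mu(s)-g)\|+\|\nabla(\mu(t)-g)\|$, so that $R\ge c_1[\varrho^2]$. Integration by parts gives $|X|\le C_2\varrho$. If $\varrho(s)\ge2C_2/c_1$, then $2|X|\le c_1\varrho^2$.

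Otherwise, (12) gives $M(s)+M(t)\le Cy^{1/2}$. In this case we write
$$
X=\mathcal K(\varphi(s);u(s))-\mathcal K(\varphi(t);u(s))-(u(s)\cdot\nabla\delta\varphi,\mu(t)).
$$
By (4) and (7), $|X|\le Cy^{1/2}\|\nabla u(s)\|\|\delta\varphi\|_V$. Combining the two cases,
$$
\tfrac2h[|X|]\le R/h+C(ky)^{1/2}Q.
$$
Thus (13) implies
$$
y'+c_0Q^2\le\Lambda_hy^{d-1},\qquad \Lambda_h=C(\Lambda+[\Lambda]),\quad \Lambda=M^2+\|\nabla u\|^2 .\tag{14}
$$
Here $\Lambda\in L^1_{\rm uloc}$, and $[\Lambda]\to\Lambda$ in $L^1_{\rm loc}$ as $h\to0$.

**Step 5: conclusion.** At $t=t_0$, define $B$ using $\mu_0$. Then $[\partial_sB]=[B]/h\ge-Chy(t_0)$, while
$$
\partial_sB\le-\mathcal D(s)+C(1+\|\mu_0\|_V)M(s).
$$
Hence $y(t_0)\le C(1+\|\mu_0\|_V^2)$ for small $h$.

Now (14) bounds $\sup y+\int Q^2$ uniformly for small $h$. For $d=2$, the bound holds on $[t_0,t_0+1]$ and is linear in $y(t_0)$. For $d=3$, it holds on an interval independent of $h$, chosen so that $y(t_0)\int\Lambda_h\le\frac12$.

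As $h\to0$, we have $y\to H$ in $L^1_{\rm loc}$. Also $[\delta\varphi]/h\to\partial_t\varphi$ in $L^2_{\rm loc}(V^*)$, and $\|[\delta\varphi]/h\|_V\le Q$. This proves the bounds for $M$ and $\partial_t\varphi$. Finally, (9) gives
$$
\|\nabla\mu\|_{H^2}\le C(\|\partial_t\varphi\|_V+\|\nabla u\|M+M^d),
$$
which yields the remaining bound. ∎

**Lemma 4.** *Let $\varphi,\mu$ have the regularity of a strong solution on $I=[t_0,t_1]$. Let $\mathcal B(t):V_\sigma\to L^2$ be a measurable family of linear maps with norm in $L^2(I)$. For $w_0\in V_\sigma$ and $f\in L^2(I;L^2)$, the problem*
$$
P\big(\rho\partial_tw-\operatorname{div}(\nu Dw)+\mathcal Bw-f\big)=0,\qquad w(t_0)=w_0,
$$
*has a unique solution in $\mathcal S(I)$. It satisfies $\|w\|_{\mathcal S}\le C(\|\nabla w_0\|+\|f\|_{L^2L^2})$, with $C$ uniform over subintervals. The same holds for the time-reversed problem. If the term $\rho w\cdot\nabla w$ is added, a solution exists on a short interval.*

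*Proof.* Put $e=(\nu Dw,Dw)$. Test with $\partial_tw$ and with a small multiple of $Aw$. Use (10) and $\int|\partial_t\nu||Dw|^2\le C\|\partial_t\phi\|_V\|\nabla w\|\|Aw\|$. This gives
$$
e'+c(\|\partial_tw\|^2+\|Aw\|^2)\le C(1+\|\partial_t\phi\|_V^2)e+C\|f-\mathcal Bw\|^2.\tag{15}
$$
The computation is valid for Galerkin approximations built on Stokes eigenfunctions, and also for solutions in $\mathcal S(I)$. Gronwall's lemma gives the linear assertions.

For the nonlinear problem, use $\|w\cdot\nabla w\|^2\le\varepsilon\|Aw\|^2+C_\varepsilon e^3$. This bounds the Galerkin approximations in $\mathcal S$ for a short time, and the Aubin–Lions lemma allows passage to the limit. ∎

Call $t_0$ a *good time* for a weak solution if $(u(t_0),\varphi(t_0))$ is regular and (2) holds with $s=t_0$. Almost every time is good.

A strong solution is regular at every time of its interval. This follows from weak compactness and the strong–weak closedness of $\partial F$. It also satisfies the energy equality. So if $t_0$ is good and the solution is strong on $[t_0,t_1]$, then $t_1$ is good.

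**Proposition 5.** *If $t_0$ is good, the weak solution is strong on $[t_0,t_1]$ for some $t_1>t_0$. If $d=2$, this holds for every $t_1>t_0$.*

*Proof.* Proposition 3 and (4) give the regularity of $\varphi$ and $\mu$. In particular, $J\in L^2_tL^\infty$ and $f=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi\in L^\infty_tL^2$. Lemma 4 provides a local solution $w\in\mathcal S$ of
$$
P\big(\rho\partial_tw+(\rho w+J)\cdot\nabla w-\kappa w-\operatorname{div}(\nu Dw)-f\big)=0,\qquad w(t_0)=u(t_0).
$$
Since $u\otimes\mathcal J\in L^{4/3}_tL^2$, density allows $w$ as a test function in the weak momentum equation. With $Lw=\rho\partial_tw+\mathcal J\cdot\nabla w$, we get
$$
\tfrac d{dt}(\rho u,w)=(u,Lw)-(\nu Du,Dw)+(f,w),\qquad \tfrac12\tfrac d{dt}(\rho w,w)=(Lw,w)-\tfrac\kappa2\|w\|^2.
$$
Combine these identities with (6) and the equation for $w$. For $v=u-w$, the result is
$$
\tfrac12(\rho v,v)(t)+\int_{t_0}^t(\nu Dv,Dv)\le\int_{t_0}^t\Big(\tfrac\kappa2\|v\|^2-(\rho v\cdot\nabla w,v)\Big).
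$$
The last term is bounded by $C\|v\|_4^2\le\varepsilon\|\nabla v\|^2+C_\varepsilon\|v\|^2$. Korn's inequality and Gronwall's lemma give $u=w$.

If $d=2$, then $\|u\|_4^4\in L^1_{\rm uloc}$ and
$$
\|u\cdot\nabla w\|^2\le\varepsilon\|Aw\|^2+C_\varepsilon\|u\|_4^4\|\nabla w\|^2.\tag{16}
$$
So (15), with $w=u$, prevents the $\mathcal S$ norm from blowing up on $[t_0,t_0+1]$. Restarting at good endpoints proves the last assertion. ∎

This proves Theorem 2(b) and the regularity statements of Theorem 1.

## 4. A duality identity and the proof of Theorem 2

Consider two solutions with the same data, in one of two situations.

- **Case I:** both are strong on $[0,T]$.
- **Case II:** $d=2$ and both are weak solutions, hence strong for positive times.

Write $\widetilde f=f_1-f_2$, $v=u_1-u_2$, $U=u_2$, and now $M=M_1+M_2$. The two solutions share $S$ and $\kappa$, and $\widetilde\varphi$ has mean zero. Define $g=(g_\phi,g_\psi)$ and $\xi$ by
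$$
-\operatorname{div}(m_1\nabla g)=\widetilde\varphi,\quad \partial_ng=0,\quad\overline g=0,\qquad \xi=\gamma a\nabla g_\phi,\quad a=m_\phi(\phi_1).
$$
Then $\operatorname{div}\xi=-\widetilde\rho$ and $\xi\cdot n=0$. On intervals where the solutions are strong, $\nabla g$ and $\xi$ belong to $L^\infty_tH^2\cap H^1_tL^2$. This follows from (9) and difference quotients in time.

**Lemma 6.** *In both cases, for $t\le T$,*
$$
\sup_{(0,t)}\big(\|\nabla g\|+\|\widetilde\varphi\|_{V^*}\big)+\|\widetilde\varphi\|_{L^2(0,t;V)}+\|(\nabla g,\xi)\|_{L^2(0,t;H^2)}\le C\int_0^t\|v\|.
$$

*Proof.* The quantity $\mathcal Y=(m_1\nabla g,\nabla g)^{1/2}$ is comparable to $\|\widetilde\varphi\|_{V^*}$, so $\mathcal Y(0+)=0$. Testing the equation for $\widetilde\varphi$ with $g$ gives, for positive times,
$$
\tfrac12(\mathcal Y^2)'+(\widetilde\mu,\widetilde\varphi)=(\varphi_1v,\nabla g)+(\widetilde\varphi U-\widetilde m\nabla\mu_2,\nabla g)-\tfrac12(\partial_tm_1\nabla g,\nabla g).
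$$
By (5), $(\widetilde\mu,\widetilde\varphi)\ge2c_0\|\widetilde\varphi\|_V^2-C\mathcal Y^2$. The first term on the right is at most $C\|v\|\mathcal Y$.

In Case I, (9) gives $\|\nabla g\|_{H^2}\le C\|\widetilde\varphi\|_V$. The last two terms are then at most
$$
C(1+\|\nabla\mu_2\|_3+\|\partial_t\varphi_1\|)\,\mathcal Y\|\widetilde\varphi\|_V.
$$

In Case II, interpolation and (9) give
$$
\|\widetilde\varphi\|^2+\|\nabla g\|_\infty^2+\|\nabla g\|_V^2\le C\mathcal Y(\|\widetilde\varphi\|_V+M\mathcal Y).
$$
The last two terms are then at most
$$
CM\|\widetilde\varphi\|\|\nabla g\|_\infty+C\|\partial_t\varphi_1\|_{V^*}\big(\|\nabla g\|_\infty\|\nabla g\|_V+\|\nabla g\|_\infty^2\big)\le CM\mathcal Y(\|\widetilde\varphi\|_V+M\mathcal Y).
$$

In both cases we obtain $(\mathcal Y^2)'+c\|\widetilde\varphi\|_V^2\le\Lambda\mathcal Y^2+C\|v\|\mathcal Y$ for some $\Lambda\in L^1(0,T)$. Gronwall's lemma and (9) finish the proof. ∎

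**The flux difference.** Let $\Pi(t)$ be the projection of $L^2$ onto $L^2_\sigma$ along $a\nabla V$. It is bounded uniformly in $t$. The mass balances show that $\widetilde{\mathcal J}-\partial_t\xi\in L^2_\sigma$. On the other hand,
$$
\widetilde{\mathcal J}-\partial_t\xi=\rho_1v+r-\gamma a\nabla(\widetilde\mu_\phi+\partial_tg_\phi),\qquad r=\gamma\big(\widetilde\phi U-\widetilde m_\phi\nabla\mu_{\phi,2}-\partial_ta\,\nabla g_\phi\big).
$$
Applying $\Pi$ eliminates $\widetilde\mu$:
$$
\widetilde{\mathcal J}=\partial_t\xi+\Pi(\rho_1v)+\Pi r.\tag{17}
$$

**The dual problem.** Given $f_0\in L^2(0,T;L^2)$, let $z$ solve
$$
P\Big(-\rho_1\partial_tz-\mathcal J_1\cdot\nabla z-\operatorname{div}(\nu_1Dz)+\rho_1\Pi^*\big((\nabla U)^Tz\big)-f_0\Big)=0,\qquad z(T)=0,\tag{18}
$$
where $((\nabla U)^Tz)_j=\partial_jU\cdot z$. Lemma 4 applies on every interval where the solutions are strong, because there $\mathcal J_1\in L^2_tL^\infty$ and $\nabla U\in L^2_tL^3$. So $z$ exists on $[0,T]$ in Case I and on $(0,T]$ in Case II.

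**Lemma 7.** *For almost every $t\in(0,T)$,*
$$
\frac d{dt}(\rho_1v+\xi\cdot\nabla U,z)+(f_0,v)=\mathcal R,\tag{19}
$$
*where*
$$
\begin{aligned}
\mathcal R&=N-(\Pi r\cdot\nabla U,z)-(\widetilde\nu DU,Dz)+\mathcal K(\varphi_1;z)-\mathcal K(\varphi_2;z),\\
N&=(\xi\cdot\nabla U,\partial_tz)-(\partial_tU,\xi\cdot\nabla z).
\end{aligned}
$$

*Proof.* Subtract the two equations (3), test with $z$, and use the mass balance of the first solution:
$$
\begin{aligned}
&\tfrac d{dt}(\rho_1v,z)-(v,\rho_1\partial_tz+\mathcal J_1\cdot\nabla z)+(\nu_1Dv,Dz)\\
&\qquad=-(\widetilde\rho\,\partial_tU+\widetilde{\mathcal J}\cdot\nabla U,z)-(\widetilde\nu DU,Dz)+\mathcal K(\varphi_1;z)-\mathcal K(\varphi_2;z).
\end{aligned}
$$
Since $\operatorname{div}\xi=-\widetilde\rho$, we also have
$$
\tfrac d{dt}(\xi\cdot\nabla U,z)=(\widetilde\rho\,\partial_tU+\partial_t\xi\cdot\nabla U,z)+N.
$$
To justify this, mollify $U$ in time and integrate $(\xi\cdot\nabla\partial_tU,z)$ by parts in space. All resulting terms pass to the limit in $L^1_t$. Inserting (17) and (18) gives (19). ∎

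**Proof of Theorem 2(a).** We are in Case I. Take $f_0=v$ and put $\mathsf v=\|v\|_{L^2(0,T;L^2)}$. All constants below remain valid when $T$ is decreased.

Lemma 4 gives $\|z\|_{\mathcal S}\le C\mathsf v$. By Lemma 6, $\chi=\|\widetilde\varphi\|_V+\|\nabla g\|_{H^2}$ satisfies $\|\chi\|_{L^2(0,T)}\le CT^{1/2}\mathsf v$. Moreover,
$$
\|\xi\|_\infty\le C\chi,\qquad \|r\|\le C\chi\Gamma,\qquad \Gamma=1+\|\nabla\mu_2\|_3+\|\partial_t\phi_1\|.
$$
By interpolation, $\Gamma$ and $\|\nabla U\|_3$ belong to $L^4(0,T)$. Hölder's inequality and (7) give
$$
|\mathcal R|\le C\chi\Big(\|\partial_tz\|+\big(1+\|\partial_tU\|+\Gamma\|\nabla U\|_3\big)\|\nabla z\|\Big).
$$
Integrate (19), using $v(0)=\xi(0)=0$ and $z(T)=0$. We obtain $\mathsf v^2\le CT^{1/2}\mathsf v^2$. Thus $v=0$ for a short time, and then $\widetilde\varphi=0$ by Lemma 6. Restarting at the last time of coincidence covers the whole interval.

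Finally, $(u,\varphi)$ determines $\nabla\mu$ through the second line of (1). It determines the additive constants too: each component of $\varphi$ takes interior values on a nonempty open set, where the corresponding subdifferential is single-valued. ∎

**Proof of Theorem 2(c).** Let $[0,t^*]$ be the largest interval on which the two solutions coincide. It is closed by weak continuity. The data are regular, so $0$ is good, and hence so is $t^*$. If $t^*<T$, Proposition 5 and part (a) extend the coincidence beyond $t^*$, which is a contradiction. ∎

## 5. Proof of Theorem 1

We are now in Case II. Let $0<\tau\le T\le T_*\le\frac14$ and $I_\tau=(\tau/2,\tau)$. Constants are independent of $\tau$, $T$ and $T_*$. Put
$$
Y=\sup_{0<t\le T_*}t^{-1/2}\|v\|_{L^2(0,t;L^2)},\qquad b_i=J_i/\rho_i.
$$
Since the velocities are bounded in $L^2$, we have $Y\le C$. We shall prove that $Y\le CT_*^\delta Y$ for some $\delta>0$.

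Apply Proposition 3 from a time $t_0\in(\tau/8,\tau/4)$ at which (4) holds and $M(t_0)^2\le C/\tau$. Together with (9), this gives
$$
\operatorname*{ess\,sup}_{(\tau/4,2\tau)}M^2+\int_{\tau/4}^{2\tau}\big(\|\partial_t\varphi_i\|_V^2+\|\nabla\mu_i\|_{H^2}^2+\|b_i\|_{H^2}^2\big)\le\frac C\tau.\tag{20}
$$

### 5.1. The flux difference gains a power of time

**Lemma 8.** $\displaystyle\int_{I_\tau}\|b_1-b_2\|^2\le C\tau^{1/10}$.

*Proof.* Let $h=\tau^{7/5}$, $t\in I_\tau$, $s\in[t,t+h]$ and $i,j\in\{1,2\}$. By (4), (20) and Lemma 6, the difference $\varphi_i(s)-\varphi_j(t)$ is $O(\tau^{9/10})$ in $V^*$, $O(1)$ in $V$, and $O(\tau^{-1/4})$ in $H^2$. Since $\|f\|_\infty\le C\|f\|_{V^*}^{1/4}\|f\|_V^{1/4}\|f\|_{H^2}^{1/2}$,
$$
\|\varphi_i(s)-\varphi_j(t)\|_\infty\le C\tau^{1/10}.\tag{21}
$$
Set $\zeta_{ij}=\mu_i(s)-\mu_j(t)$ and
$$
B_{ij}(s)=E(\varphi_i(s))-E(\varphi_j(t))-(\mu_j(t),\varphi_i(s)-\varphi_j(t)).
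$$
Then $\sum_{i,j}B_{ij}(t)=(\widetilde\mu,\widetilde\varphi)(t)\le C\tau^{1/2}$. By (5), $B_{ij}(t+h)\ge-C\tau^{9/5}$. The chain rule gives
$$
B_{ij}'(s)\le-(m_i(s)\nabla\mu_i(s),\nabla\zeta_{ij})+C\tau^{-1/2}.
$$
By (20) and (21),
$$
2(m_i(s)\nabla\mu_i(s),\nabla\zeta_{ij})\ge c\|\nabla\zeta_{ij}\|^2+\mathcal D_i(s)-\mathcal D_j(t)-C\tau^{-9/10}.
$$
Sum over $i,j$, average over $s\in[t,t+h]$, and use $\widetilde\mu(t)=\zeta_{12}-\zeta_{11}$. We find
$$
c\|\nabla\widetilde\mu(t)\|^2\le\frac2h\sum_i\int_t^{t+h}\big(\mathcal D_i(t)-\mathcal D_i(s)\big)ds+C\tau^{-9/10}.
$$
Integrate over $t\in I_\tau$. The first term on the right leaves only endpoint contributions, which by (20) are at most $Ch/\tau=C\tau^{2/5}$. Hence $\int_{I_\tau}\|\nabla\widetilde\mu\|^2\le C\tau^{1/10}$.

Finally, $\|\widetilde b\|\le C(\|\nabla\widetilde\mu\|+\|\widetilde\phi\|_\infty M)$, and (21) concludes the proof. ∎

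### 5.2. Estimates along the diffusive flux

**Lemma 9.** *Let $d=2$ and let a solution of (1) be strong on $I$. Put*
$$
b=J/\rho,\qquad \omega=|\nabla b|+|\partial_t\phi|+|b||\nabla\phi|.
$$
*For $w\in\mathcal S(I)$, write $\dot w=\partial_tw+b\cdot\nabla w$ and $e=(\nu Dw,Dw)$. If $P(\pm\rho\dot w-\operatorname{div}(\nu Dw)-f)=0$, then for $2<q<\infty$,*
$$
\pm e'+c(\|\dot w\|^2+\|Aw\|^2)\le C_q(\|f\|^2+M^2e+Z^2),\qquad Z=\|\omega\|_q\|w\|^{1-2/q}\|\nabla w\|^{2/q}.
$$

*Proof.* Let $w^\flat=w\operatorname{div}b-w\cdot\nabla b$. The $i$-th component of $b\cdot\nabla w+w^\flat$ is $\partial_j(w_ib_j-b_iw_j)$. This is the divergence of an antisymmetric tensor in $H^1_0$. Therefore $\dot w+w^\flat\in L^2_\sigma$, and we may test the equation with $\pm(\dot w+w^\flat)$.

Since $b\cdot n=0$, the field $b\cdot\nabla w$ vanishes on $\partial\Omega$. Integration by parts gives
$$
\Big|(-\operatorname{div}(\nu Dw),b\cdot\nabla w)+\tfrac12\int\operatorname{div}(\nu b)|Dw|^2\Big|\le C\int|\nabla b||\nabla w|^2,
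$$
first for $w\in H^3\cap H_0^1$ and then, by density, for $w\in H^2\cap H^1_0$. Hence
$$
\big|(-\operatorname{div}(\nu Dw),\dot w)-\tfrac12e'\big|\le C\int\omega|\nabla w|^2.
$$
The Gagliardo–Nirenberg inequalities and $\|\nabla w\|^2\le\|w\|\|Aw\|$ give
$$
\|w^\flat\|\le CZ,\qquad \int\omega|\nabla w|^2\le C\|\omega\|_q\|\nabla w\|^{2-2/q}\|Aw\|^{2/q}\le CZ\|Aw\|.
$$
Finally, (10) and the equation imply
$$
\|Aw\|+\|\operatorname{div}(\nu Dw)\|\le C(\|\dot w\|+\|f\|+M\|\nabla w\|).
$$
Insert these bounds in the tested equation and apply Young's inequality. ∎

We also need $\Pi$ to be bounded on some $L^p$ with $p>2$. We use Meyers' perturbation argument [Me]. Let $a^*=\max m_\phi$. Then $\Pi W=W-a\nabla\zeta$, where
$$
\nabla\zeta=(I-P)\big((1-a/a^*)\nabla\zeta+W/a^*\big).
$$
The operator $I-P$ has norm $1$ on $L^2$ and is bounded on $L^4$. Also $0\le1-a/a^*\le1-c$. By the Riesz–Thorin theorem, the displayed map is a contraction on $L^p$ for some $p\in(2,4)$, uniformly in time. So $\Pi$ is uniformly bounded on $L^p$. Fix this $p$ and put $\theta=1-2/p$.

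Suppose that $v\not\equiv0$ on $(0,T)$. In (18), choose
$$
f_0=\frac{v}{T^{1/2}\|v\|_{L^2(0,T;L^2)}},\qquad\text{so that}\quad\int_0^T\|f_0\|\le1,\quad\int_0^T\|f_0\|^2=\frac1T.
$$
Write $\dot U=\partial_tU+b_2\cdot\nabla U$ and $\dot z=\partial_tz+b_1\cdot\nabla z$.

**Lemma 10.** *We have $\sup_{(0,T)}\|z\|^2+\int_0^T\|\nabla z\|^2\le C$. For $w\in\{U,z\}$ and every $\varepsilon>0$,*
$$
\sup_{I_\tau}\|\nabla w\|^2+\int_{I_\tau}(\|\dot w\|^2+\|Aw\|^2)\le C_\varepsilon\tau^{-1-\varepsilon}.
$$

*Proof.* Testing (18) with $z$ gives
$$
-\tfrac12\tfrac d{dt}(\rho_1z,z)+(\nu_1Dz,Dz)=(f_0,z)+\tfrac\kappa2\|z\|^2-(\Pi(\rho_1z)\cdot\nabla U,z).
$$
The last term is bounded by $C\|z\|_p\|\nabla U\|\|z\|_{2/\theta}\le C\|\nabla U\|\|z\|\|\nabla z\|$. Gronwall's lemma proves the first assertion.

For either solution, (8) gives $\|b\otimes\nabla\phi\|_V\le C(\|b\|_{H^2}+M^2)$. So (20) implies $\int_{\tau/4}^{2\tau}\|\omega\|_q^2\le C_q/\tau$ for every $q<\infty$.

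Apply Lemma 9 to $U$. Modulo gradients, the right-hand side is
$$
f=-\rho_2U\cdot\nabla U+\kappa U-\phi_2\nabla\mu_{\phi,2}-\psi_2\nabla\mu_{\psi,2}.
$$
Use (16), and start from a time in $(\tau/4,\tau/2)$ at which $e\le C/\tau$. The Gronwall weight $M^2+\|U\|_4^4$ is integrable on $(0,1)$. If $e_*$ denotes the supremum of $e$ from the starting time to $\tau$, we obtain
$$
e_*+\int_{I_\tau}(\|\dot U\|^2+\|AU\|^2)\le C_q\tau^{-1}(1+e_*^{2/q}).
$$
Both sides are therefore at most $C_q\tau^{-q/(q-2)}$. Taking $q$ large proves the claim for $U$.

For $z$, use the lower sign in Lemma 9, with
$$
f=f_0+\rho_1u_1\cdot\nabla z-\rho_1\Pi^*((\nabla U)^Tz).
$$
Integrate backward from a time in $(\tau,2\tau)$ at which $e\le C/\tau$, or from $T$ if $T<2\tau$. The convective term is handled by (16). For the last term, Agmon's inequality gives
$$
\|\nabla U\|^2\|z\|_\infty^2\le\varepsilon'\|Az\|^2+C_{\varepsilon'}\|\nabla U\|^4.
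$$
By the estimate for $U$, the integral of $\|\nabla U\|^4$ over this interval is at most $C_\varepsilon\tau^{-1-\varepsilon}$. Also $\int\|f_0\|^2\le1/\tau$. The same argument now proves the claim for $z$. ∎

### 5.3. The remainder in the duality identity

Write $X=O_q(\alpha)$ if, for every $\varepsilon>0$,
$$
\tau^{-1/q}\|X\|_{L^q(I_\tau)}\le C_\varepsilon\tau^{\alpha-\varepsilon}\qquad\text{for all }0<\tau\le T.
$$
Write $X=Y\,O_q(\alpha)$ if the right side carries an additional factor $Y$. Under multiplication, the exponents $\alpha$ add, and so do the numbers $1/q$.

We use the two-dimensional interpolation inequalities
$$
\|W\|_\infty^2\le C\|W\|\|W\|_{H^2},\quad \|\nabla W\|_p^2\le C\|W\|^{1-\theta}\|W\|_{H^2}^{1+\theta},\quad \|\zeta\|_p^2\le C\|\zeta\|_{V^*}^{1-\theta}\|\zeta\|_V^{1+\theta}.
$$
Since $\int_0^\tau\|v\|\le\tau Y$, estimate (20) and Lemmas 6, 8 and 10 give the following bounds.
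$$
\begin{array}{l|l}
\text{quantity}&\text{bound}\\\hline
M,\ \|\nabla U\|,\ \|\nabla z\|&O_\infty(-1/2)\\
\|\dot U\|,\ \|\dot z\|&O_2(-1)\\
\|b_1\|_\infty,\ \|\nabla\mu_2\|_\infty,\ \|\nabla U\|_4,\ \|U\|_\infty&O_2(-3/4)\\
\|\nabla b_1\|_p,\ \|\partial_t\phi_1\|_p&O_2(-3/4-\theta/4)\\
\|\widetilde b\|_\infty&O_2(-3/4+1/40)\\
\|\xi\|_\infty,\ \|\nabla g\|_\infty&Y\,O_2(3/4)\\
\|\nabla\xi\|_p,\ \|\widetilde\varphi\|_p&Y\,O_2(3/4-\theta/4)\\
\|\widetilde\varphi\|_V&Y\,O_2(1/2)
\end{array}
$$

Substitute $\partial_tz=\dot z-b_1\cdot\nabla z$ and $\partial_tU=\dot U-b_2\cdot\nabla U$ in $N$. With $\Xi_{jk}=b_{1,j}\xi_k-\xi_jb_{1,k}$, we get
$$
N=(\xi\cdot\nabla U,\dot z)-(\dot U,\xi\cdot\nabla z)-(\widetilde b\cdot\nabla U,\xi\cdot\nabla z)+\int\Xi_{jk}\,\partial_jU\cdot\partial_kz.
$$
By the table, the first two terms are $Y\,O_1(-3/4)$, and the third is $Y\,O_1(-1+1/40)$.

Because $\Xi$ is antisymmetric and $z=0$ on $\partial\Omega$, the fourth term equals $-((\operatorname{div}\Xi)\cdot\nabla U,z)$. We estimate it together with the term containing $\Pi r$. We have
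$$
\begin{aligned}
\|\operatorname{div}\Xi\|_p+\|\Pi r\|_p\le C\Big(&\|\nabla b_1\|_p\|\xi\|_\infty+\|b_1\|_\infty\|\nabla\xi\|_p\\
&+\|\widetilde\phi\|_p(\|U\|_\infty+\|\nabla\mu_2\|_\infty)+\|\partial_t\phi_1\|_p\|\nabla g\|_\infty\Big),
\end{aligned}
$$
which is $Y\,O_1(-\theta/4)$. Also,
$$
\|\nabla U\|\|z\|_{2/\theta}\le C\|\nabla U\|\|z\|^\theta\|\nabla z\|^{1-\theta}=O_\infty(-1+\theta/2).
$$
By Hölder's inequality, these two terms of $\mathcal R$ are $Y\,O_1(-1+\theta/4)$.

The remaining terms satisfy
$$
\begin{aligned}
|(\widetilde\nu DU,Dz)|&\le C\|\widetilde\varphi\|_V\|\nabla U\|_4\|\nabla z\|=Y\,O_1(-3/4),\\
|\mathcal K(\varphi_1;z)-\mathcal K(\varphi_2;z)|&\le CM\|\widetilde\varphi\|_V\|\nabla z\|=Y\,O_1(-1/2).
\end{aligned}
$$
With $\delta=\min(\theta/8,1/80)$, we conclude that $\int_{I_\tau}|\mathcal R|\le C\tau^\delta Y$. Summing over $\tau=2^{-j}T$ gives
$$
\int_0^T|\mathcal R|\le CT^\delta Y.\tag{22}
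$$

### 5.4. Conclusion

Integrate (19) from $s$ to $T$, and average over $s\in I_\tau$. The boundary term is at most
$$
\frac2\tau\int_{I_\tau}|(\rho_1v+\xi\cdot\nabla U,z)|\le C\sup_{I_\tau}\|v\|+C\tau^{1/8}Y.
$$
It tends to zero as $\tau\to0$, because both velocities converge strongly to $u_0$. By (22),
$$
T^{-1/2}\|v\|_{L^2(0,T;L^2)}=\int_0^T(f_0,v)\le CT^\delta Y.
$$
The resulting bound is trivial if $v\equiv0$ on $(0,T)$. Taking the supremum over $T\le T_*$ gives $Y\le CT_*^\delta Y$. Hence $Y=0$ for small $T_*$.

By Lemma 6, the two solutions coincide on $[0,T_*]$. Both are strong on every compact subinterval of $[T_*,\infty)$, so Theorem 2(a) shows that they coincide for all time. ∎
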